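# Quantum nonreciprocal interactions without dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-way interactions between finite quantum systems, whether cascaded or based on dissipative gauge symmetry, are obtained by coupling to a bath. We show that the bath can be removed. Every one-way Lindblad dynamics can be reproduced, to any accuracy over any finite time, by a closed finite system with a time-independent, time-reversal symmetric Hamiltonian. Each degree of freedom belongs to either the sender or the receiver, and the back-action on the sender is arbitrarily small at all times and for all product initial states. This refutes the conjecture of Wang, Wang and Clerk that Hamiltonian dynamics is always reciprocal. If a finite reservoir is retained, the isolation is exact. We also determine the price of removing it. For any unitary with sender dimension $d_A$, the forward signal exceeds the back-action $s$ by at most $20d_As^2$, and this bound is optimal up to the constant.

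## I. Introduction

Interactions in which one system drives another without feeling its reaction underlie isolators, directional amplifiers and chiral quantum networks. Their standard quantum description is the cascaded master equation [1,2], which can be engineered by balancing a coherent coupling against a dissipative one [3].

Wang, Wang and Clerk [4] found a second route, which does not require broken time-reversal symmetry (TRS). They considered master equations

$$
\dot\rho=\Gamma\sum_\ell \mathcal D\Big[\sum_m A_m\otimes u_{\ell m}\Big]\rho,\qquad \sum_\ell u_{\ell m}^\dagger u_{\ell m'}=\delta_{mm'}\mathbb 1_B, \tag{1}
$$

where $\mathcal D$ is the Lindblad dissipator. The gauge freedom of the jump operators makes the $u_{\ell m}$ invisible to subsystem $A$, so $A$ acts on $B$ without back-action. They also introduced isolation functions $I^{(A)},I^{(B)}\in[0,1]$, which measure how insensitive each subsystem is to the initial state of the other. Hasenöhrl and Caro [5] classified all bounded one-way Lindblad generators, a class that contains both constructions.

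All of this relies on a Markovian bath. In the models of Ref. [4], a finite bath correlation time brings back-action with it. Removing the bath altogether appears hopeless, because a finite-dimensional unitary that is exactly one-way must be a product [6,7]. Appendix A of Ref. [4] accordingly conjectures that Hamiltonian dynamics always satisfies $I^{(A)}=I^{(B)}$.

Here we show that closed systems can come arbitrarily close to full nonreciprocity, and can do so while reproducing any one-way master equation.

**Result 1.** *Let $\mathcal L$ be a one-way ($A\to B$) Lindbladian on a finite-dimensional system $AB$, and let $\epsilon,T>0$. One can add finite ancillas to each side, forming subsystems $\mathsf A$ and $\mathsf B$, and choose a time-independent Hamiltonian $H$ on $\mathsf{AB}$ that is real in a product basis, such that:*

*(a) For a fixed real product state of the ancillas, the reduced evolution of $AB$ is within $\epsilon$ of $e^{t\mathcal L}$ in diamond norm for $0\le t\le T$.*

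*(b) The closed system has $I^{(\mathsf A)}(t)\ge1-\epsilon$ for all real $t$.*

*(c) For $0\le t\le T$, the isolation $I^{(\mathsf B)}(t)$ exceeds that of $B$ under $e^{t\mathcal L}$ by at most $\epsilon$.*

Part (b) separates this from an ordinary unitary dilation. The ancillas are counted as parts of the two subsystems, so their initial states are varied and their final states may be measured. Along the way we obtain exact isolation from a finite, non-Markovian reservoir (Result 2). We then prove the optimal tradeoff between isolation and dimension for arbitrary unitaries (Result 3).

Asymmetries of unitary gates have been studied before. Harrow and Shor [8] constructed a gate with forward capacity $m$ and backward capacity $O(\log m)$. That gate contains a CNOT, so both of its isolation functions vanish. Janzing and Decker [9] gave an exactly one-way unitary in infinite dimensions and bounded the backward capacity of controlled gates from below, noting that tight bounds in general dimension were missing. Barsse *et al.* [10] compare two measures of influence in a single direction, allowing entangled inputs. Classical nonreciprocal systems have Hamiltonian embeddings in which the auxiliary variables obey a constraint [11], whereas part (b) constrains no ancilla.

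Section II recalls the isolation functions. Section III explains the mechanism in its simplest form, and Sec. IV extends it to all one-way master equations. Section V derives the limits on closed systems, including what changes when the initial state is entangled. Longer proofs are in the appendices.

## II. Quantifying nonreciprocity of closed systems

### A. Basic notions

All spaces are finite dimensional. We write $\mathrm{Ad}\,U=U(\cdot)U^\dagger$, $\|\cdot\|$ for the operator norm, $\|\cdot\|_\diamond$ for the diamond norm [12], and $\mathrm{tr}$ for the trace normalized so that $\mathrm{tr}\,\mathbb 1=1$.

Given a channel $\mathcal E$ on $AB$, let $\mathcal E^{(A)}_\phi(\rho)=\mathrm{Tr}_B\,\mathcal E(\rho\otimes|\phi\rangle\langle\phi|)$. Following Ref. [4], define the *back-action*

$$
s_\leftarrow=1-I^{(A)}=\tfrac12\max_{\phi,\phi'}\big\|\mathcal E^{(A)}_\phi-\mathcal E^{(A)}_{\phi'}\big\|_\diamond . \tag{2}
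$$

The *forward signal* $s_\rightarrow=1-I^{(B)}$ is defined by exchanging $A$ and $B$. By convexity, mixed initial states do not increase either quantity.

A channel is *one-way* if $s_\leftarrow=0$. Equivalently, in the Heisenberg picture it maps operators on $A$ to operators on $A$. This property survives composition, mixing and complex conjugation. A Lindbladian is one-way if $e^{t\mathcal L}$ is one-way for all $t\ge0$. Nonreciprocity is maximal when $s_\leftarrow=0$ and $s_\rightarrow=1$.

### B. Approximate versus exact reciprocity

The equality $I^{(A)}=I^{(B)}$ can already fail mildly in small systems. Let $A$ be a qutrit and $B$ a qubit, with $H=\mathrm{diag}(0,1,2)\otimes|1\rangle\langle1|$ and $t=2\pi/3$. The two basis states of $B$ send the uniform superposition of $A$ to orthogonal states, so $s_\leftarrow=1$. The coherence of $B$ is multiplied by a convex combination of cube roots of unity, so $s_\rightarrow=\sqrt3/2$. (The formula for $I^{(A)}$ in Appendix A.1 of the arXiv version of Ref. [4] needs the phases to lie in a half circle.)

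Such an example isolates neither system. The question of interest is whether $s_\leftarrow$ can approach zero while $s_\rightarrow$ stays large.

## III. Quantum nonreciprocity via a hidden reservoir

### A. Example: a one-qubit reservoir

Let $A$, $B$ and a reservoir $K$ be qubits, with Pauli operators $X,Z$, and take

$$
h=|0\rangle\langle0|_A\otimes\mathbb 1_B\otimes Z_K+|1\rangle\langle1|_A\otimes X_B\otimes X_K . \tag{3}
$$

Since $h^2=\mathbb 1$, the evolution is $u_t=\cos t-ih\sin t$. If $K$ is maximally mixed, $AB$ evolves by the channel

$$
\Psi_t=\cos^2t\;\mathrm{id}+\sin^2t\,\big[\mathrm{Ad}(|0\rangle\langle0|\otimes\mathbb 1)+\mathrm{Ad}(|1\rangle\langle1|\otimes X)\big]. \tag{4}
$$

Each Kraus operator is an operator on $A$ times a unitary on $B$. The gauge argument of Ref. [4] therefore applies, and $\Psi_t$ is one-way at every time.

To close the system we must give $K$ to one of the two parties. If we give it to $B$, that party can prepare $K$ in a state of its choice and signal to $A$. If we give it to $A$, that party can keep the coherence of the control and see the phase kickback. The solution is to spread $K$ over both sides, so that neither can prepare or read it.

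### B. Hiding the reservoir

Let $K$ now have any dimension $k\ge2$. Let $\sigma_0=\mathbb 1,\sigma_1,\dots,\sigma_{k^2-1}$ be its Weyl unitaries, which obey $\mathrm{tr}\,\sigma_\nu^\dagger\sigma_\mu=\delta_{\mu\nu}$.

Give $A$ a register $E$ of dimension $d\ge k$. Give $B$ a register $F$ of dimension $D\ge d^4$, with $D$ a multiple of $k$. Identify $EF$ with $K\otimes\mathbb C^{dD/k}$ by relabelling basis states. For a real orthogonal matrix $O$ on $EF$, set

$$
\pi(Y)=O(Y\otimes\mathbb 1)O^T .
$$

This realizes $K$ as a virtual subsystem [13] of $EF$. The map $\pi$ preserves products, adjoints and real matrices. For unit vectors $\phi,\phi'$ of $F$, define maps on $E$ by

$$
\mathcal T^{\phi\phi'}_{\mu\nu}(\rho)=\mathrm{Tr}_F\big[\pi(\sigma_\mu)\,(\rho\otimes|\phi\rangle\langle\phi'|)\,\pi(\sigma_\nu)^\dagger\big],\qquad \Delta(\rho)=\mathrm{Tr}(\rho)\,\mathbb 1_E/d .
$$

**Lemma.** *There is an absolute constant $C$ such that, for all $k,d,D$ as above, some $O$ satisfies*

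$$
\big\|\mathcal T^{\phi\phi'}_{\mu\nu}-\delta_{\mu\nu}\langle\phi'|\phi\rangle\,\Delta\big\|_\diamond\le\eta\equiv C/\sqrt d \tag{5}
$$

*for all unit vectors $\phi,\phi'$ and all $(\mu,\nu)\ne(0,0)$.*

Appendix A proves this for a random $O$. The underlying effect is the near-maximal entanglement of random subspaces [14].

Suppose that a Hamiltonian $h$ on $ABK$, with $u_t=e^{-iht}$, has the following two properties at all times:

- **(P1)** The channel $\Psi_t(\rho)=\mathrm{Tr}_K[u_t(\rho\otimes\mathbb 1/k)u_t^\dagger]$ is one-way.
- **(P2)** $\mathrm{tr}_K\,u_t=f_t\mathbb 1_{AB}$ for a scalar $f_t$.

Define the closed system by $H=(\mathrm{id}_{AB}\otimes\pi)(h)$, with subsystems $AE$ and $BF$. Its evolution is $U_t=(\mathrm{id}\otimes\pi)(u_t)$.

Expand $u_t=\sum_\mu b_\mu\otimes\sigma_\mu$. Then $b_0=f_t\mathbb 1$, $\Psi_t=\sum_\mu\mathrm{Ad}\,b_\mu$ and $\sum_\mu b_\mu^\dagger b_\mu=\mathbb 1$. In particular,

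$$
\|b_\mu\|\le g_t\equiv\sqrt{1-|f_t|^2}\qquad(\mu\ne0).
$$

As a map on $ABE$,

$$
\mathrm{Tr}_F\big[U_t(\,\cdot\otimes|\phi\rangle\langle\phi'|)U_t^\dagger\big]=\sum_{\mu,\nu}b_\mu(\cdot)b_\nu^\dagger\otimes\mathcal T^{\phi\phi'}_{\mu\nu}.
$$

By the Lemma, this map is within $k^4g_t\eta$ in diamond norm of $\langle\phi'|\phi\rangle\Lambda_t$, where

$$
\Lambda_t=|f_t|^2\,\mathrm{id}_{ABE}+\big(\Psi_t-|f_t|^2\,\mathrm{id}_{AB}\big)\otimes\Delta . \tag{6}
$$

Now take a pure initial state $\Xi$, including any reference system, with Schmidt rank at most $r$ between $F$ and everything else. Write it as $\sum_{i\le r}\sqrt{\lambda_i}\,|\xi_i\rangle|\phi_i\rangle$ and apply the last estimate to each pair $\phi_i,\phi_j$. Since $(\sum_i\sqrt{\lambda_i})^2\le r$,

$$
\big\|\mathrm{Tr}_F[U_t\Xi U_t^\dagger]-\Lambda_t(\mathrm{Tr}_F\Xi)\big\|_1\le r\,k^4g_t\eta . \tag{7}
$$

A product state of $AE$ (with its reference) and $BF$ has $r\le d_B$. By (P1), the output of $\Lambda_t$ on $AE$ depends only on the input on $AE$. All the channels compared in Eq. (2) thus lie within $d_Bk^4g_t\eta$ of one fixed map, and the closed system obeys

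$$
s_\leftarrow(t)\le C\,d_B\,k^4\,g_t/\sqrt d\qquad\text{for all }t. \tag{8}
$$

The matrix $O$ was chosen once, independently of $h$ and $t$, so the error does not grow with time.

### C. Nearly maximal nonreciprocity of a closed system

The Hamiltonian (3) satisfies (P1) and (P2) with $f_t=\cos t$. Taking $d=2^q$ and $D=d^4$ gives a real Hamiltonian on $5q+2$ qubits,

$$
H=|0\rangle\langle0|_A\otimes\mathbb 1_B\otimes\pi(Z)+|1\rangle\langle1|_A\otimes X_B\otimes\pi(X). \tag{9}
$$

Start $B$ in $|0\rangle$. It stays there if $A$ is in $|0\rangle$, and it flips with probability $\sin^2t$ if $A$ is in $|1\rangle$. Combining this with Eq. (8), and writing $C_1=32C$, we find

$$
s_\rightarrow(t)\ge\sin^2t,\qquad s_\leftarrow(t)\le C_1|\sin t|/\sqrt d . \tag{10}
$$

At $t=\pi/2$ the sender transmits a bit without error. The back-action is at most $C_12^{-q/2}$ throughout the evolution. The conjecture of Ref. [4] therefore fails by nearly the largest possible margin.

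## IV. Generalized construction: arbitrary one-way master equations

We now find, for any one-way $\mathcal L$, a real Hamiltonian that has properties (P1) and (P2) and reproduces $e^{t\mathcal L}$. The difficulty is that a finite reservoir in equilibrium also runs the desired process backwards. Every step must therefore remain one-way when it is inverted or transposed.

### A. A reversible form of the gauge-symmetric jump

Fix a time step $\tau$ and let $\Phi=e^{\tau\mathcal L}$. We use the theorem of Eggeling, Schlingemann and Werner [15]: every one-way channel consists of an isometry $V:A\to AM$ followed by a channel $\mathcal G:MB\to B$. We may take $m=\dim M$ to be a power of two with $m\le2d_A^2$. (The Kraus operators of $\Phi$ then have the form of the jump operators in Eq. (1), with the $A_m$ given by the components of $V$.)

Swapping $M$ over to $B$ would not serve, since the inverse process would carry information the wrong way. Instead we let $B$ act on $M$ and then randomize $M$.

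Define a *cell* of ancillas as follows. On the side of $A$ it contains $M$ and a flag qubit. On the side of $B$ it contains a register $N=N_cN_s$, with $\dim N_c=m^2$ and $\dim N_s=d_B^2$. In a *fresh* cell, $N_c$ is in the uniform superposition $|+\rangle$ and the other registers are in $|0\rangle$.

Extend $V$ to a unitary on $AM$. Let $P_b$ run over the $m^2$ Pauli strings on $M$, and set

$$
Q=\sum_bP_b\otimes|b\rangle\langle b|_{N_c}.
$$

The isometry $\xi\mapsto Q(\xi\otimes|+\rangle)$ depolarizes $M$ completely. So does the isometry that stores $\xi$ in one half of $N_c$ and maximally entangles the other half with $M$. By uniqueness of dilations, the two differ by a unitary on $N_c$, which is the no-hiding principle [16]. Hence there is a unitary $G$ on $BN$ that recovers the content of $M$ and applies a dilation of $\mathcal G$ to it. For every Pauli label $a$, the unitary

$$
v_a=P_a\,G\,Q\,V \tag{11}
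$$

then induces $\Phi$ on $AB$ when the cell is fresh.

For a label $c=(a,\zeta,a',\zeta')$ with signs $\zeta,\zeta'=\pm1$, define a unitary *kick*

$$
\kappa_c=\zeta\,v_a\otimes|1\rangle\langle0|+\zeta'\,v_{a'}^T\otimes|0\rangle\langle1| , \tag{12}
$$

where the last factors act on the flag. Appendix B.1 verifies three facts, with $\mathbb E_c$ the uniform average over labels.

1. Both $\mathbb E_c\,\mathrm{Ad}\,\kappa_c$ and $\mathbb E_c\,\mathrm{Ad}\,\kappa_c^\dagger$ are one-way, for arbitrary states of the cell.
2. $\kappa_c^T=\kappa_{c^*}$, where $c^*=(a',\zeta',a,\zeta)$.
3. On a fresh cell, $\kappa_c$ induces $\Phi$ and $\kappa_c^\dagger$ induces the complex conjugate channel $\bar\Phi$.

### B. A pure-gauge Hamiltonian

Attach $n-1$ cells and call the enlarged subsystems $A'$ and $B'$. The reservoir $K$ consists of a clock with positions $x=0,\dots,n-1$ and a register holding a string of labels $\mathbf c=(c_1,\dots,c_{n-1})$. Let

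$$
W_0=\mathbb 1,\qquad W_x(\mathbf c)=\kappa^{(x)}_{c_x}\cdots\kappa^{(1)}_{c_1},
$$

where the superscript names the cell. Following Feynman's clock construction [17], we take

$$
h=\sum_{\mathbf c,x,y}p_{yx}\,W_yW_x^\dagger\otimes|y\rangle\langle x|\otimes|\mathbf c\rangle\langle\mathbf c|,\qquad p_{yx}=\frac{2\pi}{n^2\tau}\sum_{j=0}^{n-1}j\,e^{2\pi ij(y-x)/n}. \tag{13}
$$

The Hermitian matrix $p$ advances the clock by one site in time $\tau$. The operators $W_yW_x^\dagger$ form a flat, operator-valued gauge field, so $h$ is unitarily equivalent to $p$ tensored with the identity. It follows that $u_t$ is given by Eq. (13) with $p$ replaced by $e^{-ipt}$.

Only the terms with $x=y$ contribute to $\mathrm{tr}_K\,u_t$. This gives (P2), with $f_t=\mathrm{tr}\,e^{-ipt}$. With $K$ maximally mixed, the channel on $A'B'$ is

$$
\Psi_t=\frac1n\sum_{x,y}\big|(e^{-ipt})_{yx}\big|^2\;\mathbb E_{\mathbf c}\,\mathrm{Ad}(W_yW_x^\dagger). \tag{14}
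$$

The labels are independent. Each average in Eq. (14) is therefore a composition of averaged kicks if $y\ge x$, and of averaged inverse kicks if $y<x$. By fact 1, $\Psi_t$ is one-way, which is (P1).

Appendix B.2 shows that $h$, and the fresh state of the cells, are real in a suitable product basis of $A'$, $B'$ and $K$. Appendix B.3 shows that with fresh cells the reduced channel $\Phi_t$ on $AB$ satisfies

$$
\|\Phi_t-e^{t\mathcal L}\|_\diamond\le J\tau\|\mathcal L\|_\diamond+\frac2J+\frac{2(2J+1+T/\tau)}n \tag{15}
$$

for $0\le t\le T$ and every integer $J\ge1$. Choosing $J$, then $\tau$, then $n$ makes this as small as we like. We have obtained:

**Result 2.** *Any one-way Lindblad dynamics can be approximated in diamond norm on $[0,T]$ using finite local ancillas, a finite maximally mixed reservoir and a real time-independent Hamiltonian. The enlarged subsystem $A'$ is exactly isolated from $B'$ at all times.*

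### C. Removing the reservoir

Make the right side of Eq. (15) at most $\epsilon/2$. Then apply Sec. III B to $A'B'K$, using the basis of $K$ in which $h$ is real and a dimension $d\ge k$ with $d_{B'}k^4\eta\le\epsilon/2$. The resulting $H$ is real, and we set $\mathsf A=A'E$ and $\mathsf B=B'F$.

Equation (8) is part (b) of Result 1. For part (a), start $E$ and $F$ in basis states and use Eq. (7) with $r=1$. Tracing $E$ out of $\Lambda_t$ leaves $\Psi_t$, so the total error is at most $\epsilon$. Part (c) follows from (a), because fixing the initial ancilla states and discarding the final ones can only lower the forward signal. This proves Result 1.

For $\epsilon\le1$ one can take $n=O(\epsilon^{-2}+T\|\mathcal L\|_\diamond\epsilon^{-3})$, and the closed system has $O(n\log d_Ad_B)$ qubits. The photon-loss models and dissipative gates of Ref. [4] are included for any fixed maximal photon number, since that subspace is invariant.

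## V. Limits on nonreciprocity in closed systems

### A. Optimal tradeoff with dimension

The isolation in Eq. (10) improves as $d^{-1/2}$. No closed system can do better. In this section $A$ and $B$ denote the complete subsystems.

**Result 3.** *Every unitary on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$ satisfies*

$$
s_\rightarrow\le s_\leftarrow+20\,d_*\,s_\leftarrow^2,\qquad d_*=\min(d_A,d_B^2). \tag{16}
$$

The proof is in Appendix C. Together with its mirror image, Eq. (16) gives a valid form of the conjecture of Ref. [4]. In fixed dimensions, unitary dynamics is reciprocal to first order in the signal strength.

The second-order term is optimal up to its constant. The Hamiltonian (9) has $d_*=2d$. Whenever $|\sin t|\ge2C_1/\sqrt d$, Eq. (10) gives

$$
s_\rightarrow-s_\leftarrow\ge\tfrac12\sin^2t\ge\frac{d_*\,s_\leftarrow^2}{4C_1^2}.
$$

For a perfect forward signal, Eq. (16) requires $s_\leftarrow\ge1/(5\sqrt{d_*})$. The least back-action possible for a sender of $q$ qubits is therefore $\Theta(2^{-q/2})$. Reaching back-action $\epsilon$ takes $\Theta(\log1/\epsilon)$ qubits on each side.

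### B. Entangled initial states and control pulses

The isolation functions refer to product initial states, and our construction tolerates substantial departures from this. If the two sides initially share a state of Schmidt rank $r$, the error in Eq. (7) grows by at most a factor $r$. For the Hamiltonian (9), isolation survives whenever $r\ll\sqrt d$.

It cannot survive arbitrary entanglement. Appendix D shows that for any unitary there is an initial state on which a local operation of $B$ changes the final state of $A$ by at least $s_\rightarrow/10$ in trace distance.

The dynamics can itself create such entanglement. For the Hamiltonian (9), a pulse $Z_B$ at $t=\pi/2$ changes the total evolution at $t=\pi$ from $-\mathbb 1$ to $-Z_AZ_B$, which $A$ can detect. Equation (1), by contrast, keeps $A$ isolated under any local control of $B$. Results 1 and 2 concern autonomous evolution and make no such claim.

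## VI. Summary and outlook

Reference [4] showed that nonreciprocity does not require broken TRS. We have shown that, by the same measure, it does not require a Markovian bath either. A finite reservoir gives exact isolation, and a closed system gives arbitrarily good isolation, while both reproduce any prescribed one-way master equation. In a closed system the resource is dimension, and Eq. (16) gives its optimal tradeoff with isolation.

Our closed Hamiltonians are not geometrically local, and the matrix $O$ comes from a probabilistic argument with an unoptimized constant. It would be valuable to find an explicit choice, or a local chaotic model that does the same job. The optimal dependence on the size of the receiver also remains open: Eq. (16) involves $d_B^2$, while our construction uses $d_B\sim d_A^4$.

## Appendix A: Existence of a hidden reservoir

We prove the Lemma by concentration of measure and a net of constant mesh, a method used for random channels in Ref. [18]. Let $L=dD$ and draw $O$ from the Haar measure on $SO(L)$.

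Attach to $E$ a reference system of dimension $d$. For vectors $\psi,\psi'$ and an operator $Y$ on the reference and $E$, define

$$
\mathcal A=\langle\psi',\phi'|\,\pi(\sigma_\nu)^\dagger\,(Y\otimes\mathbb 1_F)\,\pi(\sigma_\mu)\,|\psi,\phi\rangle-\delta_{\mu\nu}\langle\phi'|\phi\rangle\langle\psi'|(\mathrm{id}\otimes\Delta)(Y)|\psi\rangle .
$$

Since $\Delta$ is self-adjoint, it suffices to bound $|\mathcal A|$ as $\psi,\psi',\phi,\phi',Y$ range over their unit balls. The ball for $Y$ is taken in operator norm.

**Mean.** Put $a=\sigma_\nu^\dagger\otimes\mathbb 1$ and $b=\sigma_\mu\otimes\mathbb 1$. At least one of them is traceless. The average of $OaO^T\otimes ObO^T$ commutes with every $O\otimes O$. Since $L>4$, it equals

$$
\alpha\mathbb 1+\beta|\Omega\rangle\langle\Omega|+\gamma\,\mathrm{SWAP},\qquad|\Omega\rangle=\sum_i|ii\rangle .
$$

Taking traces against these three operators gives

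$$
L\alpha+\beta+\gamma=0,\qquad\alpha+L\beta+\gamma=\theta,\qquad\alpha+\beta+L\gamma=\delta_{\mu\nu},
$$

where $\theta=\mathrm{tr}(ab^T)$ and $|\theta|\le1$. With $S=(\delta_{\mu\nu}+\theta)/(L+2)$, the solution is

$$
\alpha=\frac{-S}{L-1},\qquad\beta=\frac{\theta-S}{L-1},\qquad\gamma=\frac{\delta_{\mu\nu}-S}{L-1}.
$$

Equivalently, $\mathbb E[OaO^T\,R\,ObO^T]=\alpha R+\beta R^T+\gamma\,\mathrm{Tr}(R)\mathbb 1$ for every $L\times L$ matrix $R$.

Apply this to $Y\otimes\mathbb 1_F$, leaving the reference untouched. The partial transpose of $Y$ has norm at most $d$, so

$$
|\mathbb E\mathcal A|\le|\alpha|+d|\beta|+|L\gamma-\delta_{\mu\nu}|\le\frac{2d+4}{L-1}\le\frac8D\le\frac1{\sqrt d}.
$$

**Fluctuations.** We use concentration on $SO(L)$ [19, Ch. 5]: a real function with Lipschitz constant $\ell$ in Hilbert–Schmidt norm deviates from its mean by more than $\delta$ with probability at most $2e^{-c_0L\delta^2/\ell^2}$, where $c_0>0$ is absolute.

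The matrix $O$ occurs four times in $\mathcal A$, among factors of norm at most one, so $\ell\le4$. Treating real and imaginary parts separately,

$$
\Pr\big[\,|\mathcal A|>2\delta+d^{-1/2}\,\big]\le4e^{-c_0dD\delta^2/16}.
$$

**Uniformity.** A unit ball of real dimension $j$ has a $\frac1{10}$-net with at most $21^j$ points. Our five balls have total real dimension $4d^2+4D+2d^4\le7D$.

The quantity $\mathcal A$ is linear or antilinear in each of its five arguments. Replacing them one at a time by net points gives

$$
\sup|\mathcal A|\le\max_{\rm net}|\mathcal A|+\tfrac5{10}\sup|\mathcal A| ,
$$

so the supremum is at most twice the maximum on the net.

There are fewer than $k^4\le D$ pairs $(\mu,\nu)$. The total failure probability is thus at most $4D\cdot21^{7D}e^{-c_0dD\delta^2/16}$. This is below one for $\delta=C'/\sqrt d$, with $C'$ a large absolute constant. Equation (5) follows with $C=4C'+2$. ∎

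## Appendix B: Properties of the pure-gauge Hamiltonian

### 1. The kicks

Let $\mathcal P(Y)=\mathbb E_aP_aYP_a^\dagger=\mathrm{tr}_M(Y)\otimes\mathbb 1_M$, and let $Y$ act on $AM$.

The operator $\mathcal P(Y)$ acts only on $A$, so it commutes with $G$ and $Q$. Hence

$$
\mathbb E_a\,v_a^\dagger Yv_a=V^\dagger\mathcal P(Y)V .
$$

For the inverse, put $Y'=VYV^\dagger$. The map $\mathcal P$ commutes with $\mathrm{Ad}\,G$, and $\mathcal P(P_bY'P_b^\dagger)=\mathcal P(Y')$. Therefore

$$
\mathbb E_a\,v_aYv_a^\dagger=G\Big[\sum_b\mathcal P(P_bY'P_b^\dagger)\otimes|b\rangle\langle b|\Big]G^\dagger=\mathcal P(Y').
$$

Both results act only on $AM$. By complex conjugation, the same holds for $\mathbb E_a\,\bar v_aYv_a^T$ and $\mathbb E_a\,v_a^TY\bar v_a$.

Averaging over $\zeta,\zeta'$ removes the cross terms between the two parts of Eq. (12). What remains are the four maps just computed, tensored with maps on the flag. The flag belongs to $A'$, so fact 1 follows.

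Fact 2 is immediate from Eq. (12). When the flag is in $|0\rangle$, $\kappa_c$ applies $\zeta v_a$ and $\kappa_c^\dagger$ applies $\zeta'\bar v_{a'}$. The fresh state is real, so fact 3 follows.

### 2. Time-reversal symmetry

Let $\Pi$ be the permutation that reflects the clock ($x\to n-1-x$), reverses the order of the cells ($j\to n-j$), and replaces $\mathbf c$ by $\mathbf c'$ with $c'_{n-j}=c_j^*$.

For $y\ge x$, the $(y,x)$ block of $h$ contributes to $h^T$ the term

$$
p_{yx}\,\kappa^{(x+1)}_{c^*_{x+1}}\cdots\kappa^{(y)}_{c^*_y}\otimes|x\rangle\langle y|\otimes|\mathbf c\rangle\langle\mathbf c| .
$$

Put $y'=n-1-x$ and $x'=n-1-y$. Conjugation by $\Pi$ turns this term into

$$
p_{yx}\,\kappa^{(y')}_{c'_{y'}}\cdots\kappa^{(x'+1)}_{c'_{x'+1}}\otimes|y'\rangle\langle x'|\otimes|\mathbf c'\rangle\langle\mathbf c'| .
$$

This is the $(y',x')$ block of $h$, because $p_{yx}$ depends only on $y-x=y'-x'$. The remaining blocks follow by Hermitian conjugation. Thus $\Pi h^T\Pi=h$.

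Since $h^T=\bar h$, the Hamiltonian commutes with $\Pi$ composed with complex conjugation. This antiunitary is a tensor product of antiunitary involutions on $A$, on $B$, on the two halves of the cells, and on $K$. Each factor has an orthonormal basis of fixed vectors. In the product of these bases $h$ is real. The fresh state of the cells is invariant, so it is real too.

### 3. Accuracy

By fact 3, the $(x,y)$ term of Eq. (14) induces on $AB$ the channel $e^{(y-x)\tau\mathcal L}$ if $y\ge x$, and $e^{(x-y)\tau\bar{\mathcal L}}$ if $y<x$.

Put $z=y-x-t/\tau$, with $0\le t\le T$. In the first case the channel is within $|z|\tau\|\mathcal L\|_\diamond$ of $e^{t\mathcal L}$. The same bound holds in the second case, by comparing both channels with the identity.

It remains to bound the probability that $|z|>J$ under the weights in Eq. (14). Writing $|z|_n$ for the distance from $z$ to $n\mathbb Z$,

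$$
\big|(e^{-ipt})_{yx}\big|=\Big|\frac1n\sum_{j=0}^{n-1}e^{2\pi ijz/n}\Big|\le\frac1{2|z|_n}.
$$

For each $x$, the event $|z|_n>J$ therefore has probability at most

$$
2\sum_{i\ge0}\frac1{4(J+i)^2}\le\frac1J .
$$

If $J\le x+t/\tau\le n-1-J$, then $|z|\le n-1-J$, and so $|z|_n\le J$ implies $|z|\le J$. At most $2J+1+T/\tau$ values of $x$ violate this condition. Any two channels differ by at most $2$ in diamond norm, and Eq. (15) follows. ∎

## Appendix C: Proof of the tradeoff in Eq. (16)

Write $s=s_\leftarrow$ and $d=d_*$. The claim is trivial if $d=1$ or $20ds^2\ge1$. We may thus assume $ds^2<1/20$ and $s<0.16$.

Fix a pure input $\psi$ of $A$. As $\phi$ varies, the vectors $U|\psi,\phi\rangle$ span a space of dimension $d_B$, whose support on $A$ has dimension at most $d$. So

$$
U|\psi,\phi\rangle=\sum_{i=1}^d|i\rangle\otimes K_i|\phi\rangle,\qquad\sum_iK_i^\dagger K_i=\mathbb 1,
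$$

with orthonormal $|i\rangle$ and square matrices $K_i$.

Let $\rho_\phi$ be the output of $A$, and let $\bar\rho$ be the output when $B$ is maximally mixed. Any two of these states differ by at most $2s$ in trace norm. Choose the $|i\rangle$ to diagonalize $\bar\rho$, with its largest eigenvalue at $i=1$.

**Step 1: small back-action makes the output nearly pure.** Define $\mathcal N(Y)=\sum_{ij}Y_{ji}K_j^\dagger K_i$, so that $\langle\phi|\mathcal N(Y)|\phi\rangle=\mathrm{Tr}\,Y\rho_\phi$.

If $Y$ is Hermitian with $\|Y\|\le1$, the spectrum of $\mathcal N(Y)$ has width at most $2s$. Its variance under $\mathrm{tr}$ is then at most $s^2$. Splitting a unitary $W$ into Hermitian and anti-Hermitian parts gives

$$
\mathrm{tr}\big[\mathcal N(W)^\dagger\mathcal N(W)\big]-|\mathrm{Tr}\,W\bar\rho|^2\le2s^2 .
$$

Sum this over the $d^2$ Weyl unitaries, using $\sum_WW_{ji}\overline{W_{j'i'}}=d\,\delta_{jj'}\delta_{ii'}$, and divide by $d$:

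$$
\mathrm{tr}\Big[\Big(\sum_iK_iK_i^\dagger\Big)^2\Big]-\mathrm{Tr}\,\bar\rho^2\le2ds^2 .
$$

Because the $K_i$ are square, $\mathrm{tr}\sum_iK_iK_i^\dagger=1$. The first term is therefore at least $1$, and

$$
\langle1|\bar\rho|1\rangle\ge\mathrm{Tr}\,\bar\rho^2\ge1-2ds^2>0.9 .
$$

For every $\phi$ we then have $\langle1|\rho_\phi|1\rangle>0.9-s>0.74$. That is, $K_1^\dagger K_1\ge0.74$.

**Step 2: $B$ evolves almost unitarily.** For $i\ne1$, we have $\langle\phi|K_1^\dagger K_i|\phi\rangle=\langle i|\rho_\phi|1\rangle$, while $\langle i|\bar\rho|1\rangle=0$. Testing $\rho_\phi-\bar\rho$ against $e^{i\vartheta}|1\rangle\langle i|+\text{H.c.}$ shows that this matrix element has modulus at most $s$.

The norm of a matrix is at most twice its numerical radius, so $\|K_1^\dagger K_i\|\le2s$. Since $K_1$ is invertible, $\|K_i\|^2\le4s^2/0.74$. Summing over $i$,

$$
\mathbb 1-K_1^\dagger K_1=\sum_{i\ne1}K_i^\dagger K_i\le\lambda\equiv5.5\,ds^2<0.275 .
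$$

Let $V_\psi$ be the unitary in the polar decomposition of $K_1$. Then

$$
\|K_1-V_\psi\|\le1-\sqrt{1-\lambda}\le\mu\equiv0.55\lambda .
$$

The channel on $B$ is $\mathcal E^{(B)}_\psi=\sum_i\mathrm{Ad}\,K_i$, so

$$
\|\mathcal E^{(B)}_\psi-\mathrm{Ad}\,V_\psi\|_\diamond\le2\mu+\lambda . \tag{C1}
$$

**Step 3: phase kickback.** Repeat the construction for a second input $\psi'$, obtaining $|1'\rangle$, $K_1'$ and $V_{\psi'}$. Then

$$
\langle\phi|K_1'^\dagger K_1|\phi\rangle=\langle1|\,\mathcal E^{(A)}_\phi(|\psi\rangle\langle\psi'|)\,|1'\rangle .
$$

By Eq. (2), the right side varies by at most $2s$ with $\phi$. Also $\|V_{\psi'}^\dagger V_\psi-K_1'^\dagger K_1\|\le2\mu$. Any two eigenvalues of $V_{\psi'}^\dagger V_\psi$ are therefore within $2s+4\mu<1$ of each other.

These eigenvalues lie on an arc shorter than a half circle. The diamond distance between two unitary channels is then the chord joining the extreme eigenvalues [12, Sec. 3.3]. Hence

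$$
\|\mathrm{Ad}\,V_\psi-\mathrm{Ad}\,V_{\psi'}\|_\diamond\le2s+4\mu .
$$

Combining this with Eq. (C1) for both inputs gives

$$
s_\rightarrow\le s+4\mu+\lambda=s+17.6\,ds^2 .
$$

This proves Eq. (16). ∎

## Appendix D: Back-action with unrestricted entanglement

This is a near-inclusion argument of the kind developed in Refs. [20,21]. Write $Y_U=U^\dagger YU$ and define

$$
e=\max\|Y_U-W^\dagger Y_UW\|,
$$

where $Y$ runs over Hermitian contractions on $A$ and $W$ over unitaries on $B$. Then $e/2$ is the largest trace distance that $B$ can produce in the final state of $A$ by applying $W$ to an arbitrary initial state. We show that $e\ge s_\rightarrow/5$, and may assume $e<1$.

Averaging over $W$ gives $\|Y_U-\mathcal M(Y)\otimes\mathbb 1\|\le e\|Y\|$ for Hermitian $Y$, where $\mathcal M(Y)=\mathrm{tr}_BY_U$. Thus $\|\mathcal M(Y)\|\ge(1-e)\|Y\|$, and $\mathcal M$ is a bijection of the Hermitian matrices on $A$.

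Every Hermitian contraction on $A$ is then within $e/(1-e)$ of some $Y_U$. Every unitary on $A$ is within $2e/(1-e)$ of some $Y_U$, where $Y$ acts on $A$ but need not be Hermitian.

Let $R$ be a contraction on $B$ and a reference system. The operator $R_U$ commutes with all these $Y_U$, so its commutator with any unitary on $A$ has norm at most $4e/(1-e)$. Averaging over those unitaries shows that $R_U$ is within $4e/(1-e)$ of an operator that acts trivially on $A$. Consequently $s_\rightarrow\le4e/(1-e)$, which gives $e\ge s_\rightarrow/5$. ∎

## References

[1] C. W. Gardiner, Phys. Rev. Lett. **70**, 2269 (1993).

[2] H. J. Carmichael, Phys. Rev. Lett. **70**, 2273 (1993).

[3] A. Metelmann and A. A. Clerk, Phys. Rev. X **5**, 021025 (2015).

[4] Y.-X. Wang, C. Wang and A. A. Clerk, *Quantum nonreciprocal interactions via dissipative gauge symmetry*, arXiv:2203.09392.

[5] M. Hasenöhrl and M. C. Caro, *Quantum and classical dynamical semigroups of superchannels and semicausal channels*, arXiv:2109.03847.

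[6] D. Beckman, D. Gottesman, M. A. Nielsen and J. Preskill, *Causal and localizable quantum operations*, arXiv:quant-ph/0102043, Theorem 7.

[7] C. H. Bennett, A. W. Harrow, D. W. Leung and J. A. Smolin, *On the capacities of bipartite Hamiltonians and unitary gates*, arXiv:quant-ph/0205057.

[8] A. W. Harrow and P. W. Shor, *Time reversal and exchange symmetries of unitary gate capacities*, arXiv:quant-ph/0511219.

[9] D. Janzing and T. Decker, *How much is a quantum controller controlled by the controlled system?*, arXiv:0708.1505.

[10] K. Barsse, P. Perinotti, A. Tosini and L. Vaglini, *Causal influence versus signalling for interacting quantum channels*, arXiv:2309.07771.

[11] Y.-B. Shi, R. Moessner, R. Alert and M. Bukov, *Hamiltonian description of nonreciprocal interactions*, arXiv:2505.05246.

[12] J. Watrous, *The Theory of Quantum Information* (Cambridge University Press, 2018).

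[13] P. Zanardi, Phys. Rev. Lett. **87**, 077901 (2001).

[14] P. Hayden, D. W. Leung and A. Winter, Commun. Math. Phys. **265**, 95 (2006).

[15] T. Eggeling, D. Schlingemann and R. F. Werner, Europhys. Lett. **57**, 782 (2002).

[16] S. L. Braunstein and A. K. Pati, Phys. Rev. Lett. **98**, 080502 (2007).

[17] R. P. Feynman, Found. Phys. **16**, 507 (1986).

[18] G. Aubrun, Commun. Math. Phys. **288**, 1103 (2009).

[19] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge University Press, 2019).

[20] E. Christensen, Acta Math. **144**, 249 (1980).

[21] D. Ranard, M. Walter and F. Witteveen, Ann. Henri Poincaré **23**, 3905 (2022).
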